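# Orthonormal band-limited framelets and fast filter bank transforms on compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every compact Riemannian manifold $\mathcal M$, with or without boundary, has an orthonormal wavelet basis of Meyer type. For any $B>1$ and $\varepsilon>0$, the basis comes from a multiresolution analysis whose $j$th space lies between the diffusion polynomials of degrees $B^j$ and $(1+\varepsilon)B^j$. Its elements decay at any prescribed rate satisfying Ingham's condition. This condition is necessary, and $\varepsilon$ cannot tend to zero with the scale. It follows that the tight framelets of Wang and Zhuang can be discretized exactly without quadrature rules or a product property of eigenfunctions. We also obtain filter bank transforms of linear cost at fixed accuracy, without an FFT, and an orthonormal polynomial Schauder basis of $C(\mathcal M)$ of optimal degree.

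## 1. Introduction and motivation

Signals in geophysics, cosmology and medical imaging live on curved domains and are commonly analysed scale by scale. On $\mathbb R^d$, a model tool for this purpose is Meyer's wavelet system [19]. It is an orthonormal basis, it has a filter bank, its elements are band-limited, and they can be made to decay almost exponentially [8]. This paper obtains all four properties on every compact Riemannian manifold.

On a manifold $\mathcal M$, the eigenfunctions $u_\ell$ of the Laplacian, with eigenvalues $-\lambda_\ell^2$, replace the exponentials. The band-limited functions, or diffusion polynomials, form the spaces $\Pi_\lambda=\operatorname{span}\{u_\ell:\lambda_\ell\le\lambda\}$. Wang and Zhuang [23] sample the variable $y$ in kernels
$$\sum_\ell\widehat\alpha(2^{-j}\lambda_\ell)\,u_\ell(x)u_\ell(y)$$
at weighted nodes, and characterize when the resulting systems are tight frames. They verify their conditions using the product property $\Pi_\lambda\cdot\Pi_\lambda\subseteq\Pi_{c\lambda}$ and polynomial-exact quadrature rules. Their transforms are fast if $\mathcal M$ also has an FFT.

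The product property underlies the needlets of Narcowich, Petrushev and Ward on spheres [21] and the Parseval frames of Geller and Pesenson on homogeneous manifolds [10]. It already fails on the disc (Remark 2.8). In more general settings, Geller and Mayeli constructed nearly tight frames [9], and Coulhon, Kerkyacharian and Petrushev constructed pairs of dual frames [6]. Recently Wu and Zhuang [24] replaced the quadrature rules of [23] by nested Marcinkiewicz–Zygmund measures, obtaining frame bounds $1\pm\eta$. All these systems are redundant.

In other directions, the Parseval frames of Bownik, Dziedziul and Kamont [2] and the orthonormal wavelets of Auscher and Hytönen [1] are localized but not band-limited. The orthonormal bases of Dai and Ran [7] consist of spherical polynomials but are uniformly bounded rather than localized. To our knowledge, no orthonormal wavelet basis that is both band-limited and rapidly decaying was known, even on $\mathbb S^2$.

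The contributions of the paper are the following.

1. *Orthonormal framelets on every compact manifold.* Theorem 2.1 gives band-limited, localized tight framelets with no redundancy, for any dilation $B>1$ and any relative overlap $\varepsilon>0$ of neighbouring frequency bands.

2. *Sharpness.* The admissible decay rates are determined exactly, and the overlap cannot tend to zero (Theorem 2.6).

3. *Exact discretization without quadrature.* The tightness criterion that [23] derives from the product property and exact quadrature holds without either, once point evaluations are replaced by our scaling functions (Corollary 2.7).

4. *Fast transforms without an FFT.* The multi-level transform of $N$ coefficients is orthogonal. It can be applied to accuracy $\eta$ in $O(N\log^{d/\sigma}(1/\eta))$ operations, for any fixed $\sigma\in[\frac12,1)$ (Theorem 3.1).

5. *Polynomial bases of optimal degree.* The space $C(\mathcal M)$ has an orthonormal Schauder basis with $p_n\in\Pi_{(1+\varepsilon)\lambda_n}$ (Corollary 4.1).

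The main step is to find a spatially localized projection between two nearby spectral projections. We cut $\mathcal M$ into cells many wavelengths wide, and couple each degree of freedom near a cell boundary to a wave packet inside the cell. This small perturbation opens a spectral gap. Projections lying between two spectral projections are the spectral sections of Melrose and Piazza [18], and coupling to a flat band is a familiar way to open a gap in solid state physics. For general spectral subspaces, localized bases can be obstructed topologically [17]. Our estimates for functions of localized operators use the methods of Combes and Thomas [5] and Jaffard [12].

Section 2 contains the construction and its sharpness. Section 3 treats the transforms, Section 4 treats polynomial bases and the sphere, and Section 5 collects final remarks.

## 2. Orthonormal framelets on manifolds

We make the following assumptions throughout.

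1. $\mathcal M$ is a compact connected smooth Riemannian manifold of dimension $d\ge1$ with smooth, possibly empty, boundary. Its distance is $\rho$, its normalized volume is $\mu$, and $L_2=L_2(\mathcal M,\mu)$.

2. $L=-\Delta$, with the Neumann condition on $\partial\mathcal M$, and $D=L^{1/2}$. The real functions $u_\ell$ form an orthonormal basis with $Du_\ell=\lambda_\ell u_\ell$ and $0=\lambda_0<\lambda_1\le\cdots$.

We use three classical facts.

- Finite propagation speed [22]: $1_F\cos(tD)1_{F'}=0$ when $|t|<\rho(F,F')$.
- The heat kernel bound [4, 15]: $0\le p_t(x,y)\le Ct^{-d/2}e^{-c\rho(x,y)^2/t}$ for $0<t\le1$.
- Weyl's law [3]: $\dim\Pi_\lambda\sim c_{\mathcal M}\lambda^d$.

A *weight* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(t)\ge\sqrt t$ for large $t$. Weights are subadditive. A weight is *admissible* if
$$\int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty.\tag{2.1}$$
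Examples are $t^\sigma$ with $\frac12\le\sigma<1$, and weights equal to $t/\log^2t$ for large $t$.

**Theorem 2.1.** *Let $B>1$, $\varepsilon>0$, $J_0\in\mathbb Z$, and let $\omega$ be admissible. There are constants $C,\kappa>0$ and, for $j\ge J_0$, spaces $V_j$ and real functions $\varphi_{j,k}$ $(k\in X_j)$ and $\psi_{j,k}$ $(k\in Y_j)$, with centres $x_{j,k},y_{j,k}\in\mathcal M$, such that:*

(i) *$V_j\subseteq V_{j+1}$ and $\Pi_{B^j}\subseteq V_j\subseteq\Pi_{(1+\varepsilon)B^j}$.*

(ii) *$\{\varphi_{j,k}\}_k$ is an orthonormal basis of $V_j$, and $\{\psi_{j,k}\}_k$ is an orthonormal basis of $V_{j+1}\ominus V_j$.*

(iii) *Each ball of radius $B^{-j}$ contains at most $C$ centres of level $j$, counted with multiplicity, and*
$$|\varphi_{j,k}(x)|\le CB^{jd/2}e^{-\kappa\omega(B^j\rho(x,x_{j,k}))},\qquad|\psi_{j,k}(x)|\le CB^{jd/2}e^{-\kappa\omega(B^j\rho(x,y_{j,k}))}.\tag{2.2}$$

*In particular, $\psi_{j,k}$ involves only the $u_\ell$ with $B^j<\lambda_\ell\le(1+\varepsilon)B^{j+1}$. For every $J\ge J_0$, the system $\{\varphi_{J,k}\}\cup\{\psi_{j,k}:j\ge J\}$ is an orthonormal basis of $L_2$.*

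The proof occupies Subsections 2.1–2.3. There we work over the reals, complexifying only for resolvents. All objects depend on a scale $h\in(0,1]$, and all constants are independent of $h$.

### 2.1. Local operators and wave packets

Fix a smooth triangulation of $\mathcal M$ [20], and identify each $d$-simplex with $[0,1]^d$ by a bi-Lipschitz map. Dyadic subdivision, with common faces assigned consistently, gives nested Borel partitions of $\mathcal M$. For $0<s\le1$, let $\mathcal D_s$ be the coarsest of these whose *cubes* have diameter at most $s$. They inherit the following properties from Euclidean cubes.

- **(D1)** Each $Q\in\mathcal D_s$ has $\mu(Q)\asymp s^d$ and contains a ball of radius $cs$ disjoint from $\partial\mathcal M$. A ball of radius $ts$ meets at most $C(1+t)^d$ cubes.
- **(D2)** The points of $Q$ within distance $t$ of $\mathcal M\setminus Q$ have measure at most $Cts^{d-1}$.
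- **(D3)** The orthogonal projection $A_s$ onto functions constant on each cube satisfies $\|f-A_sf\|\le Cs\|\nabla f\|=Cs\|Df\|$. This is Poincaré's inequality.

A *node set* $X$ is a finite set whose elements $k$ have positions $x_k\in\mathcal M$, with a bounded number of nodes in each cube of $\mathcal D_h$. For $F\subseteq\mathcal M$, the projection $1_F$ acts on $L_2$ by multiplication, and on $\ell_2(X)$ by keeping the nodes positioned in $F$.

Choose $z_Q\in Q$ for each $Q\in\mathcal D_h$, and put $\omega_{QQ'}=\omega(\rho(z_Q,z_{Q'})/h)$. These numbers satisfy the triangle inequality, and by (D1),
$$\sup_Q\sum_{Q'}e^{-\kappa\omega_{QQ'}}\le C_\kappa\qquad(\kappa>0).\tag{2.3}$$
An operator $T$ between spaces of the form $L_2$ or $\ell_2(X)$ is *local* if, for some $C,\kappa>0$,
$$\|1_QT1_{Q'}\|\le Ce^{-\kappa\omega_{QQ'}}\qquad(Q,Q'\in\mathcal D_h).$$
Replacing $h$ by a fixed multiple changes only the constants. We say that $T$ has *reach* $r$ if $1_FT1_{F'}=0$ whenever $\rho(F,F')>rh$. Uniformly bounded operators of bounded reach are local. For $r\ge3$, the truncation
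$$T^{(r)}=\sum_{\rho(z_Q,z_{Q'})\le(r-2)h}1_QT1_{Q'}$$
has reach $r$, and it is self-adjoint if $T$ is.

Write $\widehat g(\xi)=\int g(t)e^{-2\pi it\xi}dt$. Under (2.1), Ingham's theorem [11] gives a nonzero function, supported in an arbitrarily short interval about $0$, whose Fourier transform is $O(e^{-\omega(|t|)})$. Take its squared modulus, symmetrize, normalize the integral, and convolve with the indicator of a symmetric interval. For $0<a<b$ this yields a smooth even function $m_{a,b}:\mathbb R\to[0,1]$ with $|\widehat m_{a,b}(t)|\le Ce^{-\kappa\omega(|t|)}$ and
$$m_{a,b}=1\text{ on }[0,a],\qquad m_{a,b}=0\text{ on }[b,\infty),\qquad m_{a,b}\big(\tfrac{a+b}2\big)=\tfrac12 .$$

**Lemma 2.2.**

(i) *Local operators are uniformly bounded. Their sums, products and adjoints are local. If $T$ is local, then $\|T-T^{(r)}\|\le Ce^{-\kappa\omega(r)}$ for some $C,\kappa>0$.*

(ii) *If $T$ is local and self-adjoint, with spectrum in a fixed compact set, and $F$ is holomorphic near that set, then $F(T)$ is local.*

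(iii) *If $Z:\ell_2(X)\to L_2$ is local and $\|Zv\|\ge c\|v\|$, then $Z(Z^*Z)^{-1/2}$ is a local isometry with the same image.*

(iv) *If $g$ is even and $|g(t)|\le Ce^{-\kappa\omega(|t|)}$, then $\widehat g(hD)$ is local. In particular, $m_{a,b}(hD)$ is local.*

(v) *If $\Phi:\ell_2(X)\to L_2$ is local with image in $\Pi_{b/h}$, then the images of the standard basis vectors satisfy $|\Phi e_k(x)|\le Ch^{-d/2}e^{-\kappa\omega(\rho(x,x_k)/h)}$.*

*Proof.* Item (i) follows from Schur's test for block matrices, (2.3), and the triangle inequality.

For (ii), fix $Q_0$ and put $\phi=\sum_Q\omega_{QQ_0}1_Q$ and $T_t=e^{t\phi}Te^{-t\phi}$. For $0<t\le\kappa/4$,
$$\|1_Q(T_t-T)1_{Q'}\|\le Ce^{-\kappa\omega_{QQ'}}(e^{t\omega_{QQ'}}-1)\le C'te^{-\kappa\omega_{QQ'}/2}.$$
Hence $\|T_t-T\|\le C''t$. Take a contour for Cauchy's formula at distance at least $\gamma>0$ from the compact set, and fix $t$ with $C''t\le\gamma/2$. On the contour, $\|(z-T_t)^{-1}\|\le2/\gamma$, and therefore
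$$\|1_Q(z-T)^{-1}1_{Q_0}\|\le(2/\gamma)e^{-t\omega_{QQ_0}}.$$
Integration proves (ii), and (iii) follows.

For (iv), write $\widehat g(hD)=\int g(t)\cos(2\pi thD)\,dt$. Only $|t|\ge\rho(Q,Q')/(2\pi h)$ contributes to the block $(Q,Q')$.

For (v), let $G=e^{-h^2L}$. The heat kernel bound shows that $G$ is local and that
$$\|1_QG1_{Q'}\|_{L_2\to L_\infty}\le Ch^{-d/2}e^{-\omega_{QQ'}}.$$
The local operator $G_1=G+I-m_{b,b+1}(hD)$ has spectrum in $[e^{-(b+1)^2},2]$ and agrees with $G$ on $\Pi_{b/h}$. Thus $\Phi=G(G_1^{-1}\Phi)$, where $G_1^{-1}\Phi$ is local. Summing over the intermediate cube gives the estimate. ∎

Given $R\ge1$ with $Rh\le1$, we call the cubes of $\mathcal D_{Rh}$ *cells*. An operator $T$ *respects the cells* if $1_\Omega T=T1_\Omega$ for every cell $\Omega$. It then has reach $R$.

Given also $r\ge3$, the *layer* $\Sigma$ is the union of the cubes of $\mathcal D_h$ that lie within distance $rh$ of a cell other than their own. Writing $\Sigma^c=\mathcal M\setminus\Sigma$, we have
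$$T\text{ has reach }r\quad\Longrightarrow\quad T1_{\Sigma^c}\text{ respects the cells}.\tag{2.4}$$

The next lemma says that a large cell holds more wave packets of a given frequency than there are nodes in its layer.

**Lemma 2.3.** *Let $\tau,\delta>0$, $r\ge3$ and $n\ge1$, and let $F$ be a bounded function with $|F(\xi)|\le C|\xi^2-\tau^2|$ on $[0,\infty)$. There is $R\ge1$ such that the following holds for all small $h$. For every node set $\Gamma$ in $\Sigma$ with at most $n$ nodes per cube of $\mathcal D_h$, there is an isometry $W:\ell_2(\Gamma)\to L_2$ that respects the cells and satisfies*
$$1_\Sigma W=0,\qquad\|F(hD)W\|\le\delta .$$

*Proof.* By the spectral theorem it suffices to obtain $\|(h^2L-\tau^2)W\|\le\delta'$ for a given $\delta'>0$.

Fix a nonzero real $\chi\in C_c^\infty(\{|v|<1\})$. For large fixed $s$, the function $w(v)=\chi(v/s)\cos(\tau v_1)$ on $\mathbb R^d$ satisfies
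$$\|(\Delta_{\mathbb R^d}+\tau^2)w\|\le\tfrac12\delta'\|w\|.$$
Let $y\in\mathcal M$ have distance more than $2sh$ from $\partial\mathcal M$. Take a chart from a fixed finite atlas, changed affinely so that $y$ is the origin and the metric is Euclidean at $y$. Let $w_y$ be the $L_2$-normalization of $w(v/h)$ in this chart. For small $h$ it is supported in the open ball of radius $2sh$ about $y$. Comparing the coefficients of $L$ with those of $-\Delta_{\mathbb R^d}$ gives, uniformly in $y$,
$$\|(h^2L-\tau^2)w_y\|\le\tfrac12\delta'+O(h)\le\delta'.$$

By (D1) and (D2), a cell $\Omega$ contains at most $CnrR^{d-1}$ nodes of $\Gamma$. By (D1), it contains a ball of radius $cRh$ that misses $\partial\mathcal M$. For large $R$, the concentric ball of half that radius misses $\Sigma$ and contains at least $c'(R/s)^d$ disjoint balls of radius $2sh$.

Fix $R$ so large that these balls outnumber the nodes. Assign to each node its own ball in the same cell, and let $W$ send the node to the corresponding $w_y$. The functions $w_y$ have disjoint supports, and so do the functions $(h^2L-\tau^2)w_y$. All assertions follow. ∎

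### 2.2. Scaling spaces

**Proposition 2.4.** *Let $0<a<b$. For all small $h$ there are a node set $X$ and a local isometry $\Phi:\ell_2(X)\to L_2$ with*
$$\Pi_{a/h}\subseteq\operatorname{ran}\Phi\subseteq\Pi_{b/h}.$$

*Proof.* Fix $a<a_1<b_1<b$, and put
$$\delta=\tfrac1{120},\qquad\tau=\tfrac12(a_1+b_1),\qquad H=m_{a_1,b_1}(hD),\qquad T=2H-I.$$

*Step 1: decoupling the cells.* Let $A=A_{\theta h}$. By (D3), $\|(I-A)H\|\le C\theta b_1$. We may therefore fix $\theta\in(0,1]$ and $r\ge3$ so that
$$T_1=2AH^{(r)}A-I\qquad\text{satisfies}\qquad\|T_1-T\|\le\delta .$$
The operator $T_1$ is self-adjoint and $\|T_1\|\le2$. It has reach $r$, because $A$ commutes with $1_Q$ for $Q\in\mathcal D_h$.

Let $\Gamma$ be the set of cubes of $\mathcal D_{\theta h}$ contained in the layer $\Sigma$, each positioned at one of its points. Each cube of $\mathcal D_h$ contains at most $C\theta^{-d}$ of them, whatever $R$ is. Lemma 2.3, with $F=2m_{a_1,b_1}-1$, provides $R$ and $W$ with $\|TW\|\le\delta$.

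Let $\Theta:\ell_2(\Gamma)\to L_2$ send each cube to its normalized indicator. Both $\Theta$ and $W$ are isometries that respect the cells, and their images are orthogonal. Write
$$L_2=\operatorname{ran}\Theta\oplus\operatorname{ran}W\oplus\mathcal Z .$$
For $z\in\mathcal Z$, the function $Az$ vanishes on $\Sigma$. By (2.4), the compression of $T_1$ to $\mathcal Z$ therefore respects the cells.

Let $\mathcal Z_+$ and $\mathcal Z_-$ be the spectral subspaces of this compression for $[0,\infty)$ and $(-\infty,0)$. The orthogonal projections $P_\pm$ onto them respect the cells. In each cell the compression differs from $-I$ by an operator of rank at most $C(R/\theta)^d$. Hence $\dim1_\Omega\mathcal Z_+\le C(R/\theta)^d$ for every cell $\Omega$.

*Step 2: opening a gap.* Define
$$T_2=(I-WW^*)T_1(I-WW^*)+\delta(P_+-P_-)+\delta(\Theta W^*+W\Theta^*).$$
Since $\|T_1W\|\le2\delta$, the first term differs from $T_1$ by at most $4\delta$. Thus
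$$\|T_2-T\|\le7\delta,\qquad\|T_2\|\le2.\tag{2.5}$$
The operator $T_2$ is self-adjoint and has reach $r+2R$, so it is local.

Put $K=6/\delta^2$ and
$$\mathcal F_\pm=\{\Theta x\pm KWx+z:\ x\in\ell_2(\Gamma),\ z\in\mathcal Z_\pm\}.$$
Then $L_2$ is the direct sum of $\mathcal F_+$ and $\mathcal F_-$, and $N=\dim\mathcal F_+$ is finite. For $f=\Theta x\pm KWx+z\in\mathcal F_\pm$ we have $\pm\langle T_1z,z\rangle\ge0$, and so
$$\begin{aligned}\pm\langle T_2f,f\rangle&=\pm\langle T_1(\Theta x+z),\Theta x+z\rangle+\delta\|z\|^2+2\delta K\|x\|^2\\&\ge-2\|x\|^2-4\|x\|\|z\|+\delta\|z\|^2+\tfrac{12}\delta\|x\|^2\\&\ge\tfrac\delta2\big(\|x\|^2+\|z\|^2\big)\ \ge\ \gamma\|f\|^2,\end{aligned}\tag{2.6}$$
where $\gamma=\delta/(2+2K^2)$. We used $4\|x\|\|z\|\le\frac\delta2\|z\|^2+\frac8\delta\|x\|^2$.

By (2.6), the spectral projection of $T_2$ for $[\gamma,\infty)$ is injective on $\mathcal F_+$, so its rank is at least $N$. The spectral subspace for $(-\gamma,\infty)$ meets $\mathcal F_-$ only in $0$, so its dimension is at most $N$. Hence $T_2$ has no spectrum in $(-\gamma,\gamma)$, and
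$$P=1_{(0,\infty)}(T_2)$$
has rank $N$. It is local by Lemma 2.2(ii). Moreover,
$$\gamma\|f\|^2\le\langle T_2f,f\rangle\le2\|Pf\|^2\qquad(f\in\mathcal F_+).\tag{2.7}$$

*Step 3: exact band limits.* We have $T=I$ on $\Pi_{a_1/h}$ and $T=-I$ on $\Pi_{b_1/h}^\perp$. Also $|\xi-1|\ge1$ on the negative spectrum of $T_2$, and $|\xi+1|\ge1$ on its positive spectrum. So (2.5) gives
$$\|(I-P)f\|\le7\delta\|f\|\quad(f\in\Pi_{a_1/h}),\qquad\|Pf\|\le7\delta\|f\|\quad(f\perp\Pi_{b_1/h}).$$

Let $S=(m_{b_1,b}-m_{a,a_1})(hD)$. Then $0\le S\le I$, and the image of $I-S$ lies in $\Pi_{a_1/h}\oplus\Pi_{b_1/h}^\perp$. On these two summands $H$ equals $I$ and $0$, respectively. Therefore $\|(P-H)(I-S)\|\le14\delta$.

The local self-adjoint operator $G=H+S(P-H)S$ satisfies
$$\|P-G\|=\|(P-H)(I-S)+(I-S)(P-H)S\|\le28\delta<\tfrac14 .$$
Its spectrum thus lies within $\frac14$ of $\{0,1\}$. It follows that $\widetilde P=1_{(1/2,\infty)}(G)$ is local and $\|\widetilde P-P\|\le\frac12$. In particular, $\widetilde P$ has rank $N$.

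Since $S$ vanishes on $\Pi_{a/h}$ and on $\Pi_{b/h}^\perp$, we have $G=I$ on the first space and $G=0$ on the second. Hence
$$\Pi_{a/h}\subseteq\operatorname{ran}\widetilde P\subseteq\Pi_{b/h}.$$

*Step 4: the basis.* The space $\mathcal F_+$ is the orthogonal sum of its parts in the cells, and these have bounded dimension. Choose an orthonormal basis of each part, and position its elements in the corresponding cell. This gives a node set $X$ with $N$ nodes and a local isometry $\Xi$ of $\ell_2(X)$ onto $\mathcal F_+$.

By (2.7), the local operator $Z=\widetilde PP\Xi$ satisfies $\|Zv\|\ge\frac12\sqrt{\gamma/2}\,\|v\|$. By dimension, its image is $\operatorname{ran}\widetilde P$. Lemma 2.2(iii) completes the proof. ∎

### 2.3. Detail spaces

The scaling spaces at different levels are constructed independently. The following completion result supplies bases of their differences.

**Proposition 2.5.** *Let $0<a<b$. Let $\Phi_i:\ell_2(X_i)\to L_2$, $i=1,2$, be local isometries whose images $U_i$ satisfy $U_1\subseteq\Pi_{a/h}$ and $\Pi_{b/h}\subseteq U_2$. For all small $h$ there are a node set $Y$ and a local isometry of $\ell_2(Y)$ onto $U_2\ominus U_1$.*

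*Proof.* The projection onto $U_2\ominus U_1$ is the local operator $P=\Phi_2\Phi_2^*-\Phi_1\Phi_1^*$. Put $\delta=\frac1{10}$. Fix $r$ so that $\Phi_2^*\Phi_1$ and $\Phi_2^*$ are within $\delta/2$ of their truncations of reach $r$.

Let $\Gamma$ consist of the nodes of $X_1$ in $\Sigma$. Apply Lemma 2.3 with $\tau=(a+b)/2$ and $F=1-1_{(a,b]}$. Since $I-P\le F(hD)$ and both are projections, we obtain $R$ and $W$ with $\|(I-P)W\|\le\delta$. Extend $W$ by zero to $\ell_2(X_1)$.

Define operators from $\ell_2(X_1)$ to $\ell_2(X_2)$ by
$$M_0=\Phi_2^*\Phi_11_{\Sigma^c}+\Phi_2^*W,\qquad M=(\Phi_2^*\Phi_1)^{(r)}1_{\Sigma^c}+(\Phi_2^*)^{(r)}W .$$
Then $\|M-M_0\|\le\delta$. By (2.4) and $W=1_{\Sigma^c}W$, the operator $M$ respects the cells. Consequently $\mathcal N=\ker M^*$ is the orthogonal sum of its parts in the cells, these have bounded dimension, and
$$\dim\mathcal N\ge\#X_2-\#X_1=\operatorname{rank}P.\tag{2.8}$$

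We claim that the local operator $Z=P(I+W\Phi_1^*)\Phi_2$ is bounded below on $\mathcal N$. Let $v\in\mathcal N$ be a unit vector, and put $f=\Phi_2v$ and $y=1_\Sigma\Phi_1^*f$. Then $Zv=Pf+PWy$.

The vector $M_0^*v=1_{\Sigma^c}\Phi_1^*f+W^*f$ has norm at most $\delta$. Its two summands are orthogonal, so each has norm at most $\delta$. This gives
$$\|Pf\|^2+\|y\|^2=1-\|1_{\Sigma^c}\Phi_1^*f\|^2\ge1-\delta^2 .$$
Since $\|Wy\|=\|y\|\le1$, we also have $\|PWy\|^2\ge\|y\|^2-\delta^2$ and
$$|\langle Pf,PWy\rangle|\le|\langle W^*f,y\rangle|+\|(I-P)Wy\|\le2\delta .$$
Hence $\|Zv\|^2\ge1-2\delta^2-4\delta>\frac12$, as claimed.

By (2.8), $Z$ maps $\mathcal N$ onto $\operatorname{ran}P$. As in Step 4 above, choose a local isometry $\Xi$ of some $\ell_2(Y)$ onto $\mathcal N$, and apply Lemma 2.2(iii) to $Z\Xi$. ∎

*Proof of Theorem 2.1.* We may assume $1+\varepsilon<B$. For large $j$, apply Proposition 2.4 with $h=B^{-j}$, $a=1$ and $b=1+\varepsilon$. Call the resulting isometry $\Phi_j$ and its image $V_j$. For the finitely many remaining $j$, put $V_j=\Pi_{B^j}$. Then (i) holds, because $(1+\varepsilon)B^j<B^{j+1}$.

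For large $j$, apply Proposition 2.5 to $\Phi_j$ and $\Phi_{j+1}$, with $h=B^{-j}$, $a=1+\varepsilon$ and $b=B$. This gives a local isometry $\Psi_j$ onto $V_{j+1}\ominus V_j$.

Set $\varphi_{j,k}=\Phi_je_k$ and $\psi_{j,k}=\Psi_je_k$, with the positions of the nodes as centres. Lemma 2.2(v) gives (2.2). At the finitely many remaining levels, take any real orthonormal bases and any centres, and enlarge $C$. Finally, $\bigcup_jV_j$ is dense in $L_2$ by (i). ∎

By (iii) and subadditivity, after changing $C$ and $\kappa$,
$$\sum_k|\varphi_{j,k}(x)\varphi_{j,k}(y)|+\sum_k|\psi_{j,k}(x)\psi_{j,k}(y)|\le CB^{jd}e^{-\kappa\omega(B^j\rho(x,y))}.\tag{2.9}$$

### 2.4. Sharpness

**Theorem 2.6.** *Let $\omega$ be any weight.*

(i) *If the conclusion of Theorem 2.1 holds for some $B$ and $\varepsilon$, then $\omega$ is admissible.*

(ii) *The conclusion of Theorem 2.1 fails if $\varepsilon$ is replaced by a sequence $\varepsilon_j\to0$.*

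*Proof.* Write $h=B^{-j}$ and fix an interior point $y_0$.

(i) Since $1\in V_j$, we have $\sum_k\varphi_{j,k}(y_0)^2\ge1$. There are $O(h^{-d})$ terms. So by (2.2), for large $j$ some $\varphi_j=\varphi_{j,k}$ has its centre $x_j$ within $\sqrt h$ of $y_0$.

Put $f_j(v)=h^{d/2}\varphi_j(\exp_{x_j}(hv))$, identifying the tangent space isometrically with $\mathbb R^d$. We have $\|(h^2L)^n\varphi_j\|\le(1+\varepsilon)^{2n}$ for all $n$. In the variable $v$, the coefficients of $h^2L$ converge smoothly on compact sets to those of $-\Delta_{\mathbb R^d}$. By interior elliptic estimates, a subsequence of $f_j$ converges in $C^\infty_{\rm loc}(\mathbb R^d)$ to a function $f$ with
$$|f(v)|\le Ce^{-\kappa\omega(|v|)},\qquad\|\Delta^nf\|_2\le C(1+\varepsilon)^{2n}\quad(n\ge0).$$
By (2.2), half of the $L_2$ mass of $\varphi_j$ lies within $O(h)$ of $x_j$, so $f\ne0$. The second estimate shows that $\widehat f$ has compact support.

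For a suitable unit vector $e$, the function $t\mapsto f(te)$ is therefore nonzero, bounded on $\mathbb R$, and entire of exponential type. Every such function satisfies $\int\log|f(te)|\,(1+t^2)^{-1}dt>-\infty$ [14, Chapter III]. This implies (2.1).

(ii) Let $P_j$ be the projection onto $V_j$, and put
$$\Lambda_j=\sup_x\int|P_j(x,y)|\,\rho(x,y)\,d\mu(y).$$
By (2.9), $\Lambda_j\le C_1h$. Schur's test gives $\|[P_j,e^{i\phi}]\|\le\Lambda_j\operatorname{Lip}(\phi)$ for real Lipschitz functions $\phi$.

Fix $0<\varepsilon<\frac14$, so that $\varepsilon_j\le\varepsilon$ for large $j$. In normal coordinates at $y_0$, let $f_\pm$ be the normalization of $\chi(v/(sh))e^{i(1\pm2\varepsilon)v_1/h}$. As in Lemma 2.3, the norms $\|(h^2L-(1\pm2\varepsilon)^2)f_\pm\|$ are as small as we wish if $s$, and then $j$, is large. Thus we can arrange
$$\|P_jf_--f_-\|<\tfrac14,\qquad\|P_jf_+\|<\tfrac14 .$$
Now $f_+=e^{i\phi}f_-$, where $\phi$ extends $4\varepsilon v_1/h$ from the support of $f_-$ to $\mathcal M$ with $\operatorname{Lip}(\phi)\le8\varepsilon/h$. Since $\|[P_j,e^{i\phi}]f_-\|>\frac12$, we obtain
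$$\Lambda_j\ge\frac{B^{-j}}{16\varepsilon}\qquad\text{for all large }j.\tag{2.10}$$
For small $\varepsilon$, this contradicts $\Lambda_j\le C_1h$. ∎

### 2.5. Framelets with prescribed generators

Let $\alpha,\beta^1,\dots,\beta^q\in L_1(\mathbb R)$ satisfy $\widehat\alpha=0$ on $[\frac12,\infty)$ and $\widehat{\beta^n}=0$ on $[1,\infty)$. This includes all the generators to which [23, Section 2.2] applies polynomial-exact quadrature. Apply Theorem 2.1 with $B=2$, starting at level $J_0-1$, and define
$$\widetilde\varphi_{j,k}=\widehat\alpha(2^{-j}D)\varphi_{j-1,k},\qquad\widetilde\psi^n_{j,k}=\widehat{\beta^n}(2^{-j}D)\varphi_{j,k}.$$
These are the framelets of [23], with scaling functions in place of weighted point masses.

**Corollary 2.7.** *The systems $\{\widetilde\varphi_{J,k}\}\cup\{\widetilde\psi^n_{j,k}:j\ge J\}$ are Parseval frames of the complex space $L_2$ for all $J\ge J_0$ if and only if $|\widehat\alpha(0)|=1$ and*
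$$|\widehat\alpha(2^{-j-1}\lambda_\ell)|^2=|\widehat\alpha(2^{-j}\lambda_\ell)|^2+\sum_{n=1}^q|\widehat{\beta^n}(2^{-j}\lambda_\ell)|^2\qquad(\ell\ge0,\ j\ge J_0).$$
*If the generators are even and $O(e^{-\kappa\omega(|t|)})$, the framelets satisfy estimates of the form (2.2).*

*Proof.* The function $\widehat\alpha(2^{-j}D)^*f$ lies in $\Pi_{2^{j-1}}\subseteq V_{j-1}$. Hence
$$\sum_k|\langle f,\widetilde\varphi_{j,k}\rangle|^2=\sum_\ell|\widehat\alpha(2^{-j}\lambda_\ell)|^2|\langle f,u_\ell\rangle|^2,\tag{2.11}$$
and likewise for $\widetilde\psi^n_{j,k}$. So the system starting at $J$ is a Parseval frame exactly when
$$|\widehat\alpha(2^{-J}\lambda_\ell)|^2+\sum_{j\ge J}\sum_n|\widehat{\beta^n}(2^{-j}\lambda_\ell)|^2=1\qquad\text{for all }\ell.$$
Subtracting consecutive identities and letting $J\to\infty$ gives the stated conditions. Telescoping gives the converse. The decay follows from Lemma 2.2(iv) and (v). ∎

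These are precisely the conditions for tightness of the continuous systems in [23, Section 2.1]. If $\widehat\alpha$ has no zero in $[0,\frac12)$, any system satisfying (2.11) needs at least $\#\{\ell:\lambda_\ell<2^{j-1}\}$ elements. By Weyl's law, ours exceeds this by a factor of at most $(1+\varepsilon)^d+o(1)$.

**Remark 2.8.** The product property is a real restriction. On the unit disc, let $u=J_1(\lambda r)\cos\vartheta$ in polar coordinates, where $J_1$ is the Bessel function and $J_1'(\lambda)=0$. Every diffusion polynomial $f$ satisfies $\partial_r\Delta f=0$ at $r=1$. But $\Delta(u^2)=2|\nabla u|^2-2\lambda^2u^2$ gives $\partial_r\Delta(u^2)=-4u_\vartheta^2\not\equiv0$ there. Thus $u^2$ is not a diffusion polynomial of any degree.

## 3. Fast framelet filter bank transforms on $\mathcal M$

For $f\in L_2$, let $\mathsf v_j=(\langle f,\varphi_{j,k}\rangle)_k$ and $\mathsf w_j=(\langle f,\psi_{j,k}\rangle)_k$. The low-pass and high-pass *masks* are the matrices
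$$\mathsf a_j=(\langle\varphi_{j,k},\varphi_{j+1,k'}\rangle)_{k,k'},\qquad\mathsf b_j=(\langle\psi_{j,k},\varphi_{j+1,k'}\rangle)_{k,k'}.$$
Write $N_J=\dim V_J\asymp B^{Jd}$.

**Theorem 3.1.** *For the system of Theorem 2.1, the following hold.*

(i) *The decomposition and reconstruction relations are*
$$\mathsf v_j=\mathsf a_j\mathsf v_{j+1},\qquad\mathsf w_j=\mathsf b_j\mathsf v_{j+1},\qquad\mathsf v_{j+1}=\mathsf a_j^*\mathsf v_j+\mathsf b_j^*\mathsf w_j .$$
*The multi-level transform $\mathsf v_J\mapsto(\mathsf w_{J-1},\dots,\mathsf w_{J_0},\mathsf v_{J_0})$ is an orthogonal $N_J\times N_J$ matrix.*

(ii) *Let $\omega(t)=t^\sigma$ with $\frac12\le\sigma<1$, and let $0<\eta\le\frac12$. Given the masks, this transform and its inverse can be applied with relative $\ell_2$ error at most $\eta$ in at most $CN_J\log^{d/\sigma}(1/\eta)$ operations. The constant $C$ is independent of $J$ and $\eta$.*

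*Proof.* Stacking $\mathsf a_j$ on $\mathsf b_j$ gives the transition matrix between two orthonormal bases of $V_{j+1}$. This proves (i).

For large $j$, the masks $\mathsf a_j=\Phi_j^*\Phi_{j+1}$ and $\mathsf b_j=\Psi_j^*\Phi_{j+1}$ are local at scale $B^{-j}$. The other masks have bounded size and are kept whole. By Lemma 2.2(i), truncation to reach
$$r_j=C\big(\log(1/\eta)+J-j\big)^{1/\sigma}$$
changes the transition matrix by at most $\eta_j=2^{j-J-1}\eta$ in norm. The multi-level transform is a product of these orthogonal matrices, each extended by an identity block. The total error is therefore at most
$$\prod_{j<J}(1+\eta_j)-1\le e^{\eta/2}-1\le\eta .$$
The truncated masks of level $j$ have $O(B^{jd}r_j^d)$ nonzero entries, and
$$\sum_{j<J}B^{jd}r_j^d\le CB^{Jd}\log^{d/\sigma}(1/\eta).$$
The inverse is handled by transposition. ∎

**Remark 3.2 (Sampled data).** Suppose a node set $\{z_i\}$ at scale $B^{-J}$, with weights $0<w_i\le CB^{-Jd}$, satisfies the lower Marcinkiewicz–Zygmund inequality $\sum_iw_i|f(z_i)|^2\ge c\|f\|^2$ on $V_J$. Such sets are constructed in [24] for closed manifolds. The matrix $Z=(\sqrt{w_i}\,\varphi_{J,k}(z_i))$ is then local and bounded below, so $(Z^*Z)^{-1}Z^*$ is local. It recovers $\mathsf v_J$ from the weighted samples of $f\in V_J$, at the cost stated in (ii).

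## 4. Polynomial bases and the sphere

Among any $n+1$ linearly independent diffusion polynomials, one has degree at least $\lambda_n$. Up to a factor $1+\varepsilon$, this bound is attained by an orthonormal Schauder basis of continuous functions. For the circle, this is the theorem of Lorentz and Sahakian [16]. An analogue on the interval is due to Kilgore, Prestin and Selig [13].

**Corollary 4.1.** *For every $\varepsilon>0$ there is an orthonormal system $\{p_n\}_{n\ge0}$ with $p_n\in\Pi_{(1+\varepsilon)\lambda_n}$ that is a Schauder basis of $C(\mathcal M)$ and of $L_p(\mathcal M)$ for $1\le p<\infty$.*

*Proof.* Apply Theorem 2.1 with $B$ and $\varepsilon'$ satisfying $(1+\varepsilon')B\le1+\varepsilon$. Choose $J_0$ with $(1+\varepsilon')B^{J_0}<\lambda_1$, so that $V_{J_0}$ consists of the constants. Put $p_0=1$ and list the $\psi_{j,k}$ by increasing $j$.

If $p_n$ has level $j$, then $n\ge\dim\Pi_{B^j}$, so $\lambda_n>B^j$. Hence $p_n\in\Pi_{(1+\varepsilon')B^{j+1}}\subseteq\Pi_{(1+\varepsilon)\lambda_n}$.

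Each partial sum operator is the projection onto some $V_j$ plus some of the rank-one projections onto the $\psi_{j,k}$. By (2.9), these operators are uniformly bounded on $C(\mathcal M)$ and on $L_p$. Each diffusion polynomial is fixed by all but finitely many of them.

It remains to see that diffusion polynomials are dense in $C(\mathcal M)$. For continuous $f$, the heat kernel bound and $e^{-tL}1=1$ give $e^{-tL}f\to f$ uniformly as $t\to0$. The eigenfunction series of $e^{-tL}f$ converges uniformly, since $e^{-tL}$ maps $L_2$ boundedly into $L_\infty$. ∎

**Example 4.2.** On $\mathbb S^2$, take $B=2$ and $J_0=0$. Then $\psi_{j,k}$ is a real spherical polynomial that contains only harmonics of degrees $2^j\le\ell<(1+\varepsilon)2^{j+1}$. For a prescribed $\sigma\in[\frac12,1)$, it satisfies
$$|\psi_{j,k}(x)|\le C2^j\exp\!\big(-\kappa(2^j\rho(x,y_{j,k}))^\sigma\big).$$
These are estimates of needlet type, now for an orthonormal basis. Taking $B=2^{1/q}$ instead gives $q$ frequency bands per octave. Corollary 4.1 gives an orthonormal Schauder basis of $C(\mathbb S^2)$ with $\deg p_n\le(1+\varepsilon+o(1))\sqrt n$.

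## 5. Final remarks

1. Unlike the framelets of [23], our functions are not samples of a single kernel, and our masks are level-dependent matrices rather than scalar multipliers. In general they do not inherit the symmetries of $\mathcal M$.

2. The operation count in Theorem 3.1 excludes the precomputation of the masks. The constants in the proof are large, and we make no claim about practical performance.

3. By the argument for (2.10), the localization length at level $j$ is at least of order $B^{-j}/\varepsilon$. Our constants depend on $\varepsilon$, and we have not determined whether this order is attained as $\varepsilon\to0$.
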